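\documentclass[11pt, reqno]{article}
\usepackage{amsmath, amssymb, amsthm, enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ind}{\operatorname{Ind}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cl}{\mathrm{C}\ell}

\begin{document}

\title{A short proof of the relative higher index theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the relative higher index theorem of Xie and Yu. The three manifolds in the theorem, suitably oriented, can be cut into pieces that occur in pairs. We add to the Dirac operator a multiple of the involution that exchanges the members of each pair. Green's formula and a one-variable trace inequality show that the operator stays Fredholm and eventually becomes invertible. The argument is the same in the real and the complex cases and in all dimensions. It needs no partition of unity, no finite propagation and no auxiliary double.
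\end{abstract}

\section{Introduction}

In this paper, we reprove the relative higher index theorem of Xie and Yu \cite{XY} by means of a single elementary inequality. Relative index theorems describe how the index of a Dirac operator behaves under cutting and pasting. The first ones are due to Gromov and Lawson \cite[Theorems 4.18 and 4.35]{GL}, who used them to obstruct complete metrics of positive scalar curvature. Bunke \cite{Bunke} proved a version with coefficients in a $C^\ast$-algebra, and Roe \cite{Roe} a version in coarse index theory. Xie and Yu established the form considered here, in both real and complex $K$-theory, and applied it to the action of diffeomorphisms on metrics of positive scalar curvature.

The setting is the following. Let $X_0$ and $X_1$ be complete Riemannian spin $n$-manifolds with \emph{positive scalar curvature towards infinity}. This means that the scalar curvature has a positive lower bound outside a compact set. Let $\Gamma$ be a discrete group, and fix a $\Gamma$-cover\footnote{Covers are Galois and need not be connected.} of each $X_i$. Let $K_i\subset X_i$ be compact and let $\Omega_i$ be a union of some of the components of $X_i - K_i$. Suppose that an orientation preserving isometry $\Omega_0\to\Omega_1$ lifts to the covers and to the spinor bundles, with their gradings, Clifford multiplications and connections. We use it to identify $\Omega_0$ and $\Omega_1$ with one manifold $\Omega$. Let $N\subset\Omega$ be a closed hypersurface that cuts off a part $Z\subset \Omega$, so that
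\[ X_0 = Y_0\cup_N Z, \qquad X_1 = Y_1\cup_N Z. \]
Put $X_2 = Y_0\cup_N(-Y_1)$, with the glued spinor bundle and cover (see Section~\ref{sec:rel}). The pieces may be noncompact or disconnected, and the scalar curvature near $N$ is arbitrary. The Dirac operator $D_i$ of $X_i$ has a higher index in $K_n(C_r^\ast(\Gamma))$, where the group $C^\ast$-algebra may be taken real or complex.

\begin{thma}[Xie--Yu]
In every dimension, and in both the real and the complex cases,
\[ \ind(D_2) = \ind(D_0) - \ind(D_1). \]
\end{thma}

The earlier proofs known to us introduce a fourth manifold, the double $X_3 = Y_1\cup_N(-Y_1)$, and take two steps. The first step is the formula
\[ \ind(D_0)+\ind(D_3) = \ind(D_1)+\ind(D_2). \]
Xie and Yu obtain it from idempotents of finite propagation and a difference construction. A shorter route is Bunke's \cite[Theorem 1.2]{Bunke}, which uses a unitary built from a partition of unity. Later versions of his argument are due to van den Dungen \cite[Theorem 4.7]{vdD19}, \cite[Theorem 2.2]{vdD24}, Cecchini \cite[Section 2.3]{Cec} and Fries \cite[Theorem 1.1]{Fries}. The second step is to show that $\ind(D_3)=0$. In the complex case this follows from a symmetry argument of Bunke, recorded in \cite[Section 5]{XY}. That argument is not available in the real case. There Xie and Yu prove that $D_3$ is invertible, using a quantitative unique continuation estimate.

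Our proof uses neither step. Cut $X = X_0\sqcup(-X_1)\sqcup(-X_2)$ along the three copies of $N$. Each of $Y_0$, $Y_1$ and $Z$ then appears twice, once with each orientation. Let $T$ exchange the two copies. We show that the Dirac operator $D$ of $X$ satisfies
\[ \int_X |(D+\lambda T)s|^2 \ \geq\ \int_X \Big(q+\frac{\lambda^2}{2}\Big)|s|^2 \qquad (\lambda\geq 0), \]
where the function $q$ is bounded below and is uniformly positive outside a compact set. Hence $D+\lambda T$ is Fredholm for all $\lambda\geq0$ and invertible for large $\lambda$. So $\ind(D)=0$, which is Theorem A.

Several ingredients have precedents. The idea of showing that a signed sum of operators has index zero by exhibiting an odd involution is Bunke's; van den Dungen gave it an unbounded form. Potentials that exchange two bundles are used by Cecchini and Zeidler \cite{CZ}, and discontinuous mass terms by Fukaya et al.\ \cite{FFMOYY}. The sign of the boundary term in Green's formula also underlies the invertible double of \cite[Chapter 9]{BBW} and \cite{XY}. What appears to be new is that the bare exchange $T$ suffices, although it does not even preserve the domain of $D$. Its failure to anticommute with $D$ is a boundary term, whose negative part is only half of what a trace inequality can absorb.

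For completeness, we also deduce the second main result of \cite{XY}. Let $M$ be a closed connected spin manifold with a $\Gamma$-cover $M_\Gamma$ and a metric $g_0$ of positive scalar curvature. Let $\Psi$ be a diffeomorphism of $M$ that preserves the orientation and the spin structure and has a lift to $M_\Gamma$ normalizing $\Gamma$. Choose a smooth family of metrics $g_t$, equal to $g_0$ for $t\leq0$ and to $(\Psi^{-1})^\ast g_0$ for $t\geq1$. Write $\ind_\Gamma(\Psi)$ for the higher index of the Dirac operator on $(M\times\mathbb R,\ g_t+dt^2)$. The mapping torus $M_\Psi$ has the $(\Gamma\rtimes\mathbb Z)$-cover $M_\Gamma\times\mathbb R$ and an associated Dirac operator $D_{\Gamma\rtimes\mathbb Z}$. Let $\iota\colon\Gamma\to\Gamma\rtimes\mathbb Z$ be the inclusion.

\begin{thmb}[Xie--Yu]
In $K_{\dim M+1}(C_r^\ast(\Gamma\rtimes\mathbb Z))$, real or complex,
\[ \iota_\ast(\ind_\Gamma(\Psi)) = \ind(D_{\Gamma\rtimes\mathbb Z}). \]
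\end{thmb}

The paper is organized as follows. Sections~\ref{sec:pre} and \ref{sec:dirac} recall the definition and the homotopy invariance of the higher index. This material is standard. Section~\ref{sec:rel} contains the proof of Theorem A, and Section~\ref{sec:diffeo} that of Theorem B. The appendix checks that our index class is the one used in \cite{XY}.

\section{Preliminaries}\label{sec:pre}

In this section, we set up the abstract index theory that we need. Let $B$ be a unital $\mathbb Z_2$-graded $C^\ast$-algebra over $\mathbb F=\mathbb R$ or $\mathbb C$. Hilbert $B$-modules are graded and countably generated; see \cite{Lance} for the general theory. We write
\[ |s|^2=\langle s,s\rangle\in B, \qquad \re b=\tfrac12(b+b^\ast). \]
Inequalities between such expressions refer to the order of $B$. When $\mathbb F=\mathbb R$, resolvents are formed in the complexification.

\subsection{Bounded operators}

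A \emph{cycle} is a pair $(H,F)$, where $F$ is an odd self-adjoint operator on a Hilbert $B$-module $H$ and $1-F^2$ is compact. It has a class $[H,F]$ in $K_0(B)=KK(\mathbb F,B)$. If $B$ is trivially graded, this class is the Fredholm index of $F^+\colon H^+\to H^-$. Let $H^\op$ denote $H$ with the opposite grading. We use three basic properties \cite{Kas}, \cite[Section 17]{Bla}.
\begin{enumerate}[(K1)]
\item The class is additive under direct sums, and $[H^\op,-F]=-[H,F]$.
\item If $F^2=1$, then $[H,F]=0$.
\item The class is constant along a bounded, strongly continuous path of cycles $(H,F_t)$ for which $1-F_t^2$ is norm continuous. In particular, it is unchanged by compact perturbations.
\end{enumerate}
Property (K3) is homotopy invariance, since such a path is a cycle over $C([0,1],B)$.

\subsection{Unbounded operators}

The next lemma defines the index of an operator that is invertible at infinity, and records its homotopy invariance. Statements of this kind can be found in \cite{Bunke, Ebert, Fries}.

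\begin{lemma}\label{lem:index}
Let $P_t$, for $t$ in a compact interval, be odd regular self-adjoint operators on $H$ with a common domain. Assume that they are norm continuous in $t$ as maps from this domain, with a graph norm, to $H$. Suppose that there are $\epsilon>0$ and a bounded self-adjoint operator $\rho$ such that, for all $t$, the operator $\rho(P_t+i)^{-1}$ is compact and
\begin{equation}\label{eq:coercive}
|P_ts|^2+|\rho s|^2\geq 2\epsilon^2|s|^2 \quad\text{for all $s$ in the domain.}
\end{equation}
Put $\chi(x)=x/\max\{\epsilon,|x|\}$. Then $(H,\chi(P_t))$ is a cycle, and its class $\ind(P_t)$ is independent of $t$, $\epsilon$ and $\rho$. This class is zero if, for some $t$, \eqref{eq:coercive} holds with $\rho=0$.
\end{lemma}

\begin{proof}
The function $k=(1-\chi^2)^{1/2}$ is supported in $[-\epsilon,\epsilon]$. So $|P_ts|^2\leq\epsilon^2|s|^2$ for $s$ in the range of $k(P_t)$, and \eqref{eq:coercive} gives
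\[ 0\leq\epsilon^2k(P_t)^2\leq k(P_t)\,\rho^2\,k(P_t). \]
The right side is compact, and hence so is $k(P_t)^2=1-\chi(P_t)^2$. If we can take $\rho=0$, then $\chi(P_t)^2=1$ and (K2) applies. Decreasing $\epsilon$ changes $\chi$ by an element of $C_0(-\epsilon,\epsilon)$, the closed ideal generated by $k^2$. It therefore changes $\chi(P_t)$ by a compact operator.

By the resolvent identity, $(P_t\pm i)^{-1}$ is norm continuous in $t$. By the Stone--Weierstrass theorem, so is $f(P_t)$ for every $f\in C_0(\mathbb R)$. We apply this to $k^2$ and to $h(x)=1/\max\{\epsilon,|x|\}$. Since $\chi(P_t)s=h(P_t)P_ts$ on the domain and $\|\chi(P_t)\|\leq1$, the path $\chi(P_t)$ is strongly continuous. Now (K3) applies.
\end{proof}

\section{Dirac operators and higher indices}\label{sec:dirac}

In this section, we recall how Lemma~\ref{lem:index} applies to Dirac operators. Let $X$ be a complete Riemannian spin $n$-manifold with scalar curvature $\kappa$ and a $\Gamma$-cover $X_\Gamma$. Let $S$ be the tensor product of the spinor bundle with the flat bundle $X_\Gamma\times_\Gamma C_r^\ast(\Gamma)$.

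If $n$ is even (divisible by $8$ in the real case), we may use the ordinary graded spinor bundle and put $B=C_r^\ast(\Gamma)$. In any dimension, we may use the $\cl_n$-linear spinor bundle \cite[Section II.7]{LM} and put $B=\cl_n\otimes C_r^\ast(\Gamma)$. Either way $K_0(B)\cong K_n(C_r^\ast(\Gamma))$, and $S$ is a graded bundle of Hilbert $B$-modules with a metric connection $\nabla$. Clifford multiplication $c(v)$ is odd, $B$-linear and skew-adjoint, with $c(v)^2=-|v|^2$. We treat all these cases together.

The Dirac operator $D=\sum_j c(e_j)\nabla_{e_j}$ has the following standard properties.
\begin{enumerate}[(D1)]
\item Its closure on $L^2(X,S)$, starting from $C_c^\infty(X,S)$, is regular and self-adjoint. For $\rho\in C_c(X)$, the operator $\rho(D+i)^{-1}$ is compact.
\item (Lichnerowicz formula.) For $s\in C_c^\infty(X,S)$,
\[ \int_X|Ds|^2=\int_X\Big(|\nabla s|^2+\frac\kappa4|s|^2\Big). \]
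\item (Green's formula.) On a manifold $W$ with boundary and outward unit normal $\mathbf n$, for compactly supported $u,v$ that are smooth up to the boundary,
\[ \int_W\big(\langle Du,v\rangle-\langle u,Dv\rangle\big)=\int_{\partial W}\langle c(\mathbf n)u,v\rangle. \]
\end{enumerate}
For (D1), see \cite[Theorem 1.5 and Section 3.1]{HPS}, or \cite[Theorems 1.14 and 2.33]{Ebert} for the graded and real setting. Properties (D2) and (D3) are pointwise identities combined with the divergence theorem \cite[Sections II.5 and II.8]{LM}.

Suppose now that $X$ has positive scalar curvature towards infinity. Then $\kappa/4+\rho^2\geq2\epsilon^2$ for some $\epsilon>0$ and some real $\rho\in C_c(X)$. By (D1) and (D2), Lemma~\ref{lem:index} applies to the constant path $D$.

\begin{definition}\label{def:index}
The \emph{higher index} of $D$ is the resulting class $\ind(D)\in K_n(C_r^\ast(\Gamma))$.
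\end{definition}

\begin{lemma}\label{lem:metric}
Changing the metric on a compact set does not change $\ind(D)$.
\end{lemma}

\begin{proof}
Join the two metrics by a line segment $g_t$. Identify their spinor bundles by the isometries of \cite{BG}, and multiply by the square root of the ratio of the volume densities. The Dirac operators $D_t$ then act on one Hilbert module. Each difference $D_t-D_{t'}$ is a first order differential operator. Its coefficients are supported in a fixed compact set and tend uniformly to zero as $t'\to t$.

The scalar curvatures have a common lower bound, so by (D2) the graph norm of each $D_t$ controls $\nabla s$. Hence the $D_t$ have a common domain and are norm continuous on it. One choice of $\epsilon$ and $\rho$ serves for all $t$, and Lemma~\ref{lem:index} applies.
\end{proof}

The oppositely oriented manifold $-X$ carries the bundle $S^\op$, with Clifford multiplication $-c$. Its Dirac operator is $-D$, which has index $-\ind(D)$ by (K1).

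\section{The relative higher index theorem}\label{sec:rel}

In this section, we prove Theorem A. We keep the notation of the introduction and write $S$ for the bundle of Section~\ref{sec:dirac} on both $X_0$ and $X_1$. These two bundles are identified over $\Omega$.

We first recall the construction of $X_2$ from \cite[Section 4]{XY}. By Lemma~\ref{lem:metric}, we may assume that the metric is a product on a collar $N\times[-\delta,\delta]\subset\Omega$. Then $X_2=Y_0\cup_N(-Y_1)$ is a smooth complete manifold with positive scalar curvature towards infinity. Let $\nu$ be the unit normal of $N$ that points from $Y_i$ into $Z$, and put $\gamma=c(\nu)$. Thus $\gamma$ is unitary and $\gamma^2=-1$. It is odd, anticommutes with $c(e)$ for $e$ tangent to $N$, and commutes with $c(\nu)$. So it glues $S|_{Y_0}$ to $S^\op|_{Y_1}$ compatibly with the gradings and Clifford multiplications.

A smooth section of the glued bundle gives a pair $(\tau_0,\tau_1)$ of sections of $S$ over $Y_0$ and $Y_1$, with\footnote{In \cite[Section 5]{XY}, $D_2^+$ is written using the inward normal and without the minus sign. Replacing $\tau_1$ by $-\tau_1$ in the domain of $D_2^+$ gives that form.}
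\begin{equation}\label{eq:glue}
\tau_1=\gamma\tau_0\ \text{ on } N,\qquad D_2(\tau_0,\tau_1)=(D_0\tau_0,\,-D_1\tau_1).
\end{equation}

\begin{theorem}\label{thm:main}
We have $\ind(D_2)=\ind(D_0)-\ind(D_1)$ in $K_n(C_r^\ast(\Gamma))$.
\end{theorem}

\subsection{The exchange operator}

Put
\[ X=X_0\sqcup(-X_1)\sqcup(-X_2),\qquad D=D_0\oplus(-D_1)\oplus(-D_2). \]
We must show that $\ind(D)=0$. Let $\Sigma\subset X$ be the union of the three copies of $N$, and let $C=\Sigma\times[-\delta,\delta]$ be its product collar.

Cutting $X$ along $\Sigma$ gives $W\sqcup(-W)$, where $W=Y_0\sqcup Y_1\sqcup Z$. Accordingly, a section $s=(s_0,s_1,(\tau_0,\tau_1))$ over $X$ gives two sections $u$ and $v$ over $W$:
\begin{equation}\label{eq:table}
\begin{array}{c|ccc}
 & Y_0 & Y_1 & Z\\ \hline
u & s_0 & \tau_1 & s_0\\
v & \tau_0 & s_1 & s_1
\end{array}
\end{equation}
Since $\Sigma$ has measure zero, this identifies the Hilbert module $H$ of $L^2$-sections over $X$ with $L^2(W,S)\oplus L^2(W,S)^\op$. On smooth sections, $D(u,v)=(D_Wu,-D_Wv)$, where $D_W$ is the Dirac operator of $W$.

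\begin{definition}
The \emph{exchange operator} on $H$ is $T(u,v)=(v,u)$.
\end{definition}

The operator $T$ is odd and self-adjoint, and $T^2=1$. The theorem rests on the following estimate, in which $\mathbf 1_C$ is the characteristic function of $C$.

\begin{proposition}\label{prop:key}
Let $q=\kappa/4-\mathbf 1_C/(4\delta^2)$. For every $\lambda\geq0$ and every smooth compactly supported section $s$ over $X$,
\[ \int_X|(D+\lambda T)s|^2\ \geq\ \int_X\Big(q+\frac{\lambda^2}2\Big)|s|^2. \]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The operators $P_\lambda=D+\lambda T$ are bounded self-adjoint perturbations of $D$. They are therefore regular and self-adjoint, with the same domain and the same core as $D$, and they are odd and norm continuous in $\lambda$.

Since $C$ is compact, there are $\epsilon>0$ and a real $\rho\in C_c(X)$ with $q+\rho^2\geq2\epsilon^2$. By (D1), the operator
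\[ \rho(P_\lambda+i)^{-1}=\rho(D+i)^{-1}\big(1-\lambda T(P_\lambda+i)^{-1}\big) \]
is compact. Proposition~\ref{prop:key} gives \eqref{eq:coercive} for every $\lambda\geq0$, on the core and hence on the domain. When $\lambda^2\geq2\max\rho^2$, it gives \eqref{eq:coercive} without the term in $\rho$. By Lemma~\ref{lem:index}, $\ind(D)=\ind(P_\lambda)=0$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:key}}

We need two lemmas. In both, $s$ is a smooth compactly supported section over $X$.

\begin{lemma}\label{lem:green}
$\displaystyle\ 2\re\int_X\langle Ds,Ts\rangle\ \geq\ -\int_\Sigma|s|^2$.
\end{lemma}

\begin{proof}
The outward normal of $W$ is $\nu$ on $Y_0$ and $Y_1$, and $-\nu$ on $Z$. By Green's formula and \eqref{eq:table},
\begin{align*}
2\re\int_X\langle Ds,Ts\rangle
&=2\re\int_W\big(\langle D_Wu,v\rangle-\langle u,D_Wv\rangle\big)\\
&=2\re\int_N\big(\langle\gamma s_0,\tau_0\rangle+\langle\gamma\tau_1,s_1\rangle-\langle\gamma s_0,s_1\rangle\big).
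\end{align*}
By \eqref{eq:glue}, $\gamma\tau_1=-\tau_0$. Putting $x=\gamma s_0$, $y=-s_1$ and $z=\tau_0$, we can write the integrand as
\[ 2\re\big(\langle x,z\rangle+\langle z,y\rangle+\langle x,y\rangle\big)=|x+y+z|^2-|x|^2-|y|^2-|z|^2. \]
The first term is nonnegative, and $|x|^2$, $|y|^2$, $|z|^2$ are the values of $|s|^2$ on the three copies of $N$.
\end{proof}

\begin{lemma}\label{lem:trace}
For $\lambda\geq0$,
\[ \lambda\int_\Sigma|s|^2\ \leq\ \int_C\Big(|\nabla s|^2+\Big(\frac{\lambda^2}2+\frac1{4\delta^2}\Big)|s|^2\Big). \]
\end{lemma}

\begin{proof}
Restrict $s$ to a segment $\{p\}\times[-\delta,\delta]$ of $C$, with coordinate $r$, and let $f(r)=1-|r|/\delta$. Integrating $\partial_r(f|s|^2)$ over each half of the segment gives
\[ 2|s(0)|^2=\int_{-\delta}^{\delta}\Big(\frac1\delta|s|^2-2\sgn(r)f\,\re\langle\nabla_rs,s\rangle\Big)\,dr. \]
Multiply by $\lambda/2$ and use
\[ \frac{\lambda}{2\delta}\leq\frac{\lambda^2}4+\frac1{4\delta^2},\qquad
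-\lambda\sgn(r)f\,\re\langle\nabla_rs,s\rangle\leq|\nabla_rs|^2+\frac{\lambda^2}4|s|^2. \]
The second inequality follows from $|\nabla_rs+\frac\lambda2\sgn(r)fs|^2\geq0$ and $0\leq f\leq1$. It remains to integrate over $p\in\Sigma$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Since $T$ is unitary, (D2) and the two lemmas give
\begin{align*}
\int_X|(D+\lambda T)s|^2
&=\int_X\big(|Ds|^2+\lambda^2|s|^2\big)+2\lambda\re\int_X\langle Ds,Ts\rangle\\
&\geq\int_X\Big(|\nabla s|^2+\Big(\frac\kappa4+\lambda^2\Big)|s|^2\Big)-\lambda\int_\Sigma|s|^2\\
&\geq\int_X\Big(\frac\kappa4-\frac{\mathbf 1_C}{4\delta^2}+\frac{\lambda^2}2\Big)|s|^2. \qedhere
\end{align*}
\end{proof}

\begin{remark}
The constant in Lemma~\ref{lem:green} matters. If we glued by $-\gamma$ on some but not all components of $N$, the lower bound on those components would be $-2|s|^2$, and Lemma~\ref{lem:trace} would leave no positive multiple of $\lambda^2$. The real formula can indeed fail for such a gluing. Take $\Gamma$ trivial, $X_0=X_1$ a circle and $Y_0=Y_1$ an arc. Changing one sign makes $X_2$ the nonbounding spin circle, whose index in $KO_1(\mathbb R)=\mathbb Z_2$ is nonzero.
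\end{remark}

\begin{remark}
Taking $X_0=X_1$ shows that the double of $Y_1$ has index zero. Here this is a consequence of Theorem~\ref{thm:main}. We neither use nor reprove the stronger statement \cite[Theorem 5.1]{XY} that the Dirac operator on the double is invertible.
\end{remark}

\section{Diffeomorphisms and mapping tori}\label{sec:diffeo}

In this section, we deduce Theorem B from Theorem A by the argument of \cite[Section 6]{XY}. Put $G=\Gamma\rtimes\mathbb Z$. Let $\pi\colon M\times\mathbb R\to M_\Psi$ be the quotient by $\Phi(x,t)=(\Psi(x),t+1)$. We pull the $G$-cover of $M_\Psi$ back to $M\times\mathbb R$. The result is the $G$-cover induced from the $\Gamma$-cover $M_\Gamma\times\mathbb R$, and $\Phi$ lifts to it canonically.

\begin{proof}[Proof of Theorem B]
Equip $X_0=(M\times\mathbb R,\ g_t+dt^2)$ and $X_1=(M\times\mathbb R,\ g_0+dt^2)$ with this $G$-cover. The cycle defining $\ind(D_0)$ is obtained from the one defining $\ind_\Gamma(\Psi)$ by tensoring along $C_r^\ast(\Gamma)\to C_r^\ast(G)$. Thus $\ind(D_0)=\iota_\ast(\ind_\Gamma(\Psi))$. Since $X_1$ has uniformly positive scalar curvature, $\ind(D_1)=0$.

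Identify the ends $t<0$ by the identity. Identify the end $t>1$ of $X_1$ with the end $t>2$ of $X_0$ by the isometry $\Phi$. Take $Y_0=M\times[-1,3]$ and $Y_1=M\times[-1,2]$. The restrictions of $\pi$ to $Y_0$ and $Y_1$ fit together to a map $X_2\to M_\Psi$, along which the cover of $X_2$ is pulled back. This is a map of $M$-bundles over circles, a diffeomorphism on each fiber and of degree $4-3=1$ on the base. It is therefore homotopic to an orientation preserving diffeomorphism.

The two lifts of $\Phi$ to spinors, which differ by a sign, produce the two spin structures on $M_\Psi$ that restrict to the given one on $M$. Choose the lift that produces the structure defining $D_{\Gamma\rtimes\mathbb Z}$. Then $\ind(D_2)=\ind(D_{\Gamma\rtimes\mathbb Z})$ by Lemma~\ref{lem:metric}, and Theorem~\ref{thm:main} completes the proof.
\end{proof}

\appendix

\section{Comparison of index classes}

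In \cite[Section 3.3]{XY}, the higher index is defined by the operator $D(D^2+\rho^2)^{-1/2}$, with $\rho$ as in Section~\ref{sec:dirac}. We check that this gives the class of Definition~\ref{def:index}; compare \cite{Fries}.

\begin{lemma}
The operator $D(D^2+\rho^2)^{-1/2}-\chi(D)$ is compact.
\end{lemma}

\begin{proof}
Let $K=\epsilon^2(1-\chi(D)^2)$. This operator is compact by Lemma~\ref{lem:index}, and $\chi(D)=D(D^2+K)^{-1/2}$. Put
\[ R_1(\mu)=(D^2+K+\mu^2)^{-1},\qquad R_2(\mu)=(D^2+\rho^2+\mu^2)^{-1}. \]
The formula $a^{-1/2}=\frac2\pi\int_0^\infty(a+\mu^2)^{-1}d\mu$ and the resolvent identity give
\[ D(D^2+\rho^2)^{-1/2}-\chi(D)=\frac2\pi\int_0^\infty DR_1(\mu)\,(K-\rho^2)\,R_2(\mu)\,d\mu. \]
The integral converges in norm, since $\|DR_1(\mu)\|\leq(\epsilon^2+\mu^2)^{-1/2}$ and $\|R_2(\mu)\|\leq(\epsilon^2+\mu^2)^{-1}$. The integrand is compact, because $K$ is compact and, by (D1), so is
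\[ \rho^2R_2(\mu)=\rho^2(1+D^2)^{-1}\big(1+(1-\rho^2-\mu^2)R_2(\mu)\big). \qedhere \]
\end{proof}

\end{document}
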